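\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cts}{\mathrm{cts}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
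\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[Perfectoid purity of arbitrary section rings]{A local-global correspondence for perfectoid purity of arbitrary section rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the section ring of a polarized projective scheme is lim-perfectoid pure, with no assumption on singularities or on the canonical class. The answer involves the first Chern class of the polarization. Over a complete discrete valuation ring with perfect residue field, it follows that a projective scheme $X$ with $H^1(X,\cO_X)=0$ is lim-perfectoid split if and only if the sufficiently divisible Veronese subrings of its section rings are lim-perfectoid pure. Neither the passage to Veronese subrings nor the hypothesis on $H^1$ can be dropped. As an application, we obtain normal Gorenstein rings that are lim-perfectoid pure but not perfectoid pure.
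\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal projective variety over a perfect field of characteristic $p$ is Frobenius split if and only if one, equivalently each, of its section rings is $F$-pure \cite{Smi00,SS10}. No hypothesis on the canonical class is needed. This paper finds the form that this statement takes in mixed characteristic.

Following Bhatt et al.\ \cite{BMP}, a $p$-complete Noetherian ring $S$ is \emph{perfectoid pure} if it is a pure subring of a perfectoid ring, and \emph{lim-perfectoid pure} if the map $S\to S_\perfd$ to its absolute perfectoidization is pure. They proved that the two conditions agree for local complete intersections, and expected them to agree in general. Global versions were introduced by Bhatt \cite{Bha25} and by Ishizuka and Yoshikawa \cite{IYb}. A scheme $X$ with $p$-adic completion $\hX$ is \emph{lim-perfectoid split} if $\cO_{\hX}\to\cO_{\hX,\perfd}$ is ind-split. It is \emph{perfectoid split} if $\cO_X\to f_*\cO_Y$ is ind-split for some affine morphism $f\colon Y\to X$ with $\widehat Y$ perfectoid.

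\begin{notation}\label{setting}
Let $(R_0,\m_0)$ be a complete Noetherian local ring with $p\in\m_0$. Let $X$ be a projective $R_0$-scheme with $H^0(X,\cO_X)=R_0$, and let $L$ be an ample line bundle on $X$. Put
\[
R=R(X,L):=\bigoplus_{n\ge0}H^0(X,L^n),\qquad \m:=\m_0R+R_+,\qquad d:=\dim X.
\]
The letter $V$ always denotes a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$, fraction field $K$ and uniformizer $\pi$.
\end{notation}

For $R_0=V$, it is known that $X$ is lim-perfectoid split whenever the $p$-completion $R^\wedge$ is lim-perfectoid pure (\cite[Proposition 5.3]{IYb}, \cite[Proposition 2.9]{IWY}). The converse has been studied for flat Cohen--Macaulay $X$ in two cases: $L=\omega_X^{-1}$, and $\omega_X\cong\cO_X$ with $d\ge3$. In these cases \cite[Theorem A]{IYb} asserts that $X$ is lim-perfectoid split exactly when $H^{d+1}_\m(R)\to H^{d+1}_\m(R_\perfd)$ is injective, which for Gorenstein $R$ means that $R^\wedge$ is lim-perfectoid pure. For complete intersections, that theorem also identifies the two kinds of splitting.

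To treat all $X$, we have to keep track of the base.

\begin{definition}\label{defover}
A \emph{splitting} of $X$ is a retraction $\phi\colon\cO_{\hX,\perfd}\to\cO_{\hX}$ of the unit map. It is a \emph{splitting over $R_0$} if the composite
\[
(R_0)_\perfd\to R\Gamma(\hX,\cO_{\hX,\perfd})\xrightarrow{\phi}R\Gamma(X,\cO_X)\to\tau^{\ge1}R\Gamma(X,\cO_X)
\]
is zero in $\cD(R_0)$. If such a $\phi$ exists, we call $X$ \emph{lim-perfectoid split over $R_0$}.
\end{definition}

\begin{theoremA}[Section \ref{secGL}]\label{thmA}
Let $R_0=V$ in Notation \ref{setting}. There is an integer $N\ge0$, depending only on $X$, such that the following are equivalent.
\begin{enumerate}
\item $X$ is lim-perfectoid split over $V$.
\item $R(X,L)^\wedge$ is lim-perfectoid pure for some ample $L$.
\item $R(X,L^m)^\wedge$ is lim-perfectoid pure for every ample $L$ and every positive multiple $m$ of $p^N$ such that $H^i(X,L^{mn})=0$ for all $i,n>0$.
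\end{enumerate}
If $H^1(X,\cO_X)=0$, these conditions hold if and only if $X$ is lim-perfectoid split.
\end{theoremA}

The vanishing in (3) holds for all $m\gg0$. We deduce Theorem \ref{thmA} from an exact criterion for a fixed polarization over an arbitrary base. Let $\cI_X$ be the fiber of the map from $\cO_{\hX,\perfd}$ to the perfection of $\cO_X/p\cO_X$. It is the cohomology of a sheaf on the adic generic fiber, so it has Tate twists. Cup product with the first Chern class gives a morphism $c_1(L)\colon\cI_X(-1)[-2]\to\cO_{\hX,\perfd}$ (Definition \ref{defchern}).

\begin{theoremA}[Propositions \ref{LtoG} and \ref{GtoL}]\label{thmB}
In Notation \ref{setting}, the ring $R^\wedge$ is lim-perfectoid pure if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $H^i(X,L^n)=0$ for all $i,n>0$.
\item[(b)] $X$ has a splitting $\phi$ over $R_0$ with $\phi\circ c_1(L)=0$.
\end{enumerate}
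\end{theoremA}

In characteristic $p$, every splitting satisfies (b) and forces (a), so we recover the classical correspondence. Condition (a) is familiar from the criterion for a cone to be Du Bois \cite{Ma15}.

The proofs rest on two facts. First, the sheaf $\cC_L$ on $\hX$ associated with the graded perfectoidization of $R$ fits into a Gysin sequence (Theorem \ref{gysin})
\begin{equation}\label{eqgysin}
\cI_X(-1)[-2]\xrightarrow{\ c_1(L)\ }\cO_{\hX,\perfd}\longrightarrow\cC_L .
\end{equation}
Second, over $V$ the left-hand term is killed by a power of $p$, because none of its Hodge--Tate weights is zero (Proposition \ref{torsion}).

The proof of \cite[Theorem A]{IYb} uses an identification of $\cC_L$ with $\cO_{\hX,\perfd}$, taken from \cite[Theorem B]{IYa}. By \eqref{eqgysin}, this identification needs a correction term. Example \ref{introex}(1) with $m=1$ shows that the Calabi--Yau case of \cite[Theorem A(2)]{IYb} does not hold as stated. Corollary \ref{topcoh} is a corrected form, valid without any hypothesis on $\omega_X$. Our proofs do not use the identification.

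For Fano schemes with mild singularities, no Veronese subring is needed and all four notions coincide. In particular, for smooth Fano schemes the next theorem removes the global complete intersection hypothesis from \cite[Theorem A(3)]{IYb}, and it allows any polarization.

\begin{theoremA}[Section \ref{secFano}]\label{thmC}
Let $R_0=V$ in Notation \ref{setting}. Assume that $X$ is flat over $V$ and locally a complete intersection, that $\omega_X^{-1}$ is ample, and that $X_k$ has at most finitely many singular points. Then the following are equivalent.
\begin{enumerate}
\item $X$ is lim-perfectoid split.
\item $X$ is perfectoid split.
\item $R^\wedge$ is lim-perfectoid pure.
\item $R^\wedge$ is perfectoid pure.
\end{enumerate}
\end{theoremA}

The following examples show that the literal analogue of the characteristic $p$ statement is false.

\begin{example}\label{introex}
In each case, $V$ is a suitable finite extension of $W(\overline{\F}_p)$.
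\begin{enumerate}
\item Given $m\ge1$, there is a polarized abelian surface $(X,L)$ over $V$ that is lim-perfectoid split over $V$, although $H^4_\m(R)\to H^4_\m(R_\perfd)$ is not injective for $R=R(X,L^m)$. For odd $p$ there is also such a K3 surface. Thus $N$ in Theorem \ref{thmA} cannot be bounded in terms of $p$ and $d$ (Example \ref{exsurfaces}).
\item There is a four-dimensional normal section ring, Gorenstein if $p$ is odd, whose completion is lim-perfectoid pure but not perfectoid pure. Thus the expectation of \cite{BMP} fails. For odd $p$, there is a Gorenstein Fano scheme that is lim-perfectoid split but not perfectoid split (Example \ref{exGor}).
\item There is a regular perfectoid split $X$ with $d=2$ and $\omega_X\cong\cO_X$, none of whose section rings is lim-perfectoid pure. Thus the hypothesis on $H^1$ in Theorem \ref{thmA} cannot be dropped (Example \ref{exgenusone}).
\end{enumerate}
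\end{example}

We do not know whether Theorem \ref{thmA} extends to imperfect residue fields or to bases of higher dimension. Nor do we decide whether the Fano case of \cite[Theorem A(2)]{IYb} holds as stated for singularities worse than those in Theorem \ref{thmC}.

\subsection*{Structure of this paper}
Section \ref{secPrelim} collects what we need about perfectoidization, its grading and its generic fiber. Section \ref{secCone} establishes \eqref{eqgysin} and the torsion bound. Section \ref{secLG} proves the three theorems and ends with the examples.

\section{Preliminaries}\label{secPrelim}

\subsection{Notation and terminology}
\begin{enumerate}
\item For a complex $M$, we write $M^\wedge$ for its derived $p$-completion and $M/p^e$ for the cone of $p^e$. Since $R\Gamma_{(p)}(M)=\colim_e(M/p^e)[-1]$, a class $x\in H^i(M/p^e)$ defines a class $x/p^e\in H^{i+1}_{(p)}(M)$.
\item For a Noetherian separated scheme $Z$, we denote by $\cD_\qcoh(\hZ)$ the category of $p$-complete quasi-coherent complexes on $\hZ$. Its object $\cO_{\hZ,\perfd}$ has value $A_\perfd$ on an affine open $\Spec A$. We abbreviate $R\Gamma_{(p)}R\Gamma(\hZ,-)$ to $R\Gamma_{(p)}(\hZ,-)$.
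\item \emph{Graded} means $\Z[1/p]$-graded, and a ring with no given grading is placed in degree $0$. For $M$ in the graded derived category $\cD_\gr(R)$, let $\widetilde M\in\cD_\qcoh(\hX)$ be the sheaf $D_+(f)\mapsto(M[1/f]_0)^\wedge$. The functor $M\mapsto\widetilde M$ has the right adjoint $\Gamma_*(\cF):=\bigoplus_{n\in\Z}R\Gamma(\hX,\cF\otimes L^n)$. If $R_0=V$, the \v Cech complex gives, for each $n\in\Z$, a fiber sequence
\begin{equation}\label{eqloc}
R\Gamma_\m(M)_n\to R\Gamma_{(p)}(M_n)\to R\Gamma_{(p)}(\hX,\widetilde M\otimes L^n).
\end{equation}
\item We write $V_\infty$ for the ring of integers of the cyclotomic $\Z_p$-extension $K_\infty/K$. Its completion is perfectoid.
\end{enumerate}

\subsection{Absolute perfectoidization}
We call a ring \emph{semiperfectoid} if it is a quotient of a ring whose $p$-adic completion is perfectoid.

\begin{theorem}[{\cite[\S\S7, 8, 10]{BS22}, \cite[\S3]{BMP}}]\label{facts}
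Let $A$ be a ring.
\begin{enumerate}
\item The limit $A_\perfd$ of all perfectoid $A$-algebras is the cohomology of the structure sheaf on the $p$-complete arc site of $A$. In particular, the functor $Z\mapsto R\Gamma(\hZ,\cO_{\hZ,\perfd})$ ignores nilpotents, satisfies faithfully flat descent, and sends abstract blow-up squares to pullback squares. Moreover, $A[1/f]_\perfd=A_\perfd[1/f]^\wedge$.
\item If $A$ is semiperfectoid, then $A_\perfd$ is the initial perfectoid $A$-algebra, and the $p$-adic completion of $A$ surjects onto it.
\item If $A$ is integral over a ring with perfectoid $p$-adic completion, then $A_\perfd$ is a perfectoid ring.
\item \textup{(Andr\'e's lemma)} Every perfectoid ring has a $p$-completely faithfully flat perfectoid algebra in which all monic polynomials have roots.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Theorem 2.6]{IWY}}]\label{duality}
Let $X$ be proper over $V$, with normalized dualizing complex $\omega_X^\bullet$. For a morphism $\cO_{\hX}\to\cF$ in $\cD_\qcoh(\hX)$, the following are equivalent: it is split; it is ind-split; the map $H^0_{(p)}(\hX,\omega_X^\bullet)\to H^0_{(p)}(\hX,\cF\widehat\otimes^L\omega_X^\bullet)$ is injective.
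\end{proposition}

So for $R_0=V$, the scheme $X$ is lim-perfectoid split if and only if it has a splitting.

\subsection{Graded perfectoidization}
A graded perfectoidization was introduced in \cite{IYa}. We use the following explicit version and prove the properties we need.

\begin{construction}\label{constr}
Let $B$ be a graded semiperfectoid ring and put $P=B_\perfd$. The ring $P[t^{\pm1/p^\infty}]^\wedge$ is perfectoid. Hence the map sending a homogeneous $b\in B$ to $bt^{\deg b}$ extends to a map
\[
P\to P[t^{\pm1/p^\infty}]^\wedge,\qquad a\mapsto\sum_q\mathrm{pr}_q(a)t^q .
\]
Since $B$ has dense image in $P$, the $\mathrm{pr}_q$ are orthogonal idempotents and $a=\sum_q\mathrm{pr}_q(a)$. Their images $P_q$ form a graded $B$-algebra $\bigoplus_qP_q$, functorially in $B$. Its derived completion is $P$, because $P$ has bounded $p$-power torsion.

Now let $A$ be any graded ring, and put
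\[
A':=A[x_f^{1/p^\infty}]/(x_f-f),\qquad \deg x_f^{1/p^e}=(\deg f)/p^e,
\]
where $f$ runs over the nonzero homogeneous elements. This is functorial in $A$, if we send $x_f^{1/p^e}$ to zero whenever $f$ maps to zero. The ring $A'$ is integral and free over $A$. Each tensor power of $A'$ over $A$ is a quotient of some $\Z[p^{1/p^\infty}][y_j^{1/p^\infty}:j\in J]$, so it is semiperfectoid. We define $A^\natural\in\cD_\gr(A)$ to be the complex attached to the cosimplicial graded $A$-algebra
\[
[r]\longmapsto\bigoplus_q\bigl((A'^{\otimes(r+1)})_\perfd\bigr)_q .
\]
\end{construction}

\begin{lemma}\label{graded}
Let $A$ be a graded ring.
\begin{enumerate}
\item Each $A^\natural_q$ is derived $p$-complete, and $(A^\natural)^\wedge=A_\perfd$.
\item For graded maps and homogeneous $f$, the descent and localization statements of Theorem \ref{facts}(1) hold for $(-)^\natural_q$ in each degree $q$.
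\item If $A_q=0$ for all $q<0$, then $A^\natural_q=0$ for $q<0$ and $A^\natural_0=(A_0)_\perfd$.
\item If $A$ has a homogeneous unit of every degree, then $A^\natural_0=(A_0)_\perfd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Derived completion commutes with totalization, so this is descent along $A\to A'$.

(2): We may check this modulo $p$, where $A_\perfd/p=\bigoplus_qA^\natural_q/p$. Direct sums commute with finite limits and with totalizations of uniformly bounded below complexes, so the graded statements follow from the ungraded ones.

(3): Each $B=A'^{\otimes r}$ vanishes in negative degrees, and $B_0$ is the corresponding tensor power of $(A_0)'$. The map $(B_0)_\perfd\to(B_\perfd)_0$ is surjective by Theorem \ref{facts}(2). It is injective because $B_0$ is a ring retract of $B$.

(4): The ring $A$ is free over $A_0$. After the base change $A_0\to A$, it becomes the group algebra of $\Z[1/p]$ over its degree zero part. By (2), we may therefore assume that $A=A_0[t^{\pm1/p^\infty}]$ with $A_0$ semiperfectoid. Then $A_\perfd=(A_0)_\perfd[t^{\pm1/p^\infty}]^\wedge$.
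\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.15]{IYb}}]\label{gradedpure}
In Notation \ref{setting}, the ring $R^\wedge$ is lim-perfectoid pure if and only if $R\to R^\natural$ has a retraction in $\cD_\gr(R)$.
\end{lemma}

\begin{proof}
Completing a retraction gives a retraction of $R^\wedge\to R_\perfd$. For the converse, let $E_0$ be the injective hull of $R_0/\m_0$ and put $E=\bigoplus_n\Hom_{R_0}(R_{-n},E_0)$. On graded modules we have $\Hom(M,E)=\Hom_{R_0}(M_0,E_0)$. So $E$ is injective, and its graded endomorphism ring is $R$ by Matlis duality. Thus
\[
\Hom_{\cD_\gr(R)}(M,R)=\Hom_{R_0}\bigl(H^0(M\otimes^L_RE)_0,E_0\bigr)
\]
for every $M\in\cD_\gr(R)$. As $E$ is $p$-power torsion, $R^\natural\otimes_R^LE=R_\perfd\otimes^L_{R^\wedge}E$. Purity makes $E\to H^0(R^\natural\otimes_R^LE)$ injective, so $\Hom(R^\natural,R)\to\Hom(R,R)$ is surjective.
\end{proof}

\subsection{The generic fiber}
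For a quasi-compact separated scheme $Z$, let $Z_\eta$ be the generic fiber of $\hZ$, viewed as a v-sheaf on perfectoid spaces over $\Q_p$ \cite{Sch17}. For $Z=\Spec A$ we also write $A_\eta$; it is the functor $(S,S^+)\mapsto\Hom(A,S^+)$. An integral faithfully flat ring map induces a v-cover of generic fibers. Indeed, its base change to $(S,S^+)$ is affinoid perfectoid by Theorem \ref{facts}(3), and geometric points lift.

Let $\cO^{\circ\circ}\subset\cO^+$ be the sheaf of topologically nilpotent functions. We put
\[
I(Z,j):=R\Gamma_v(Z_\eta,\cO^{\circ\circ}(j)),\qquad I(Z):=I(Z,0).
\]
These complexes are derived $p$-complete. Letting $Z$ vary over its open subsets, we obtain sheaves $\cI_Z(j)$ and $\cI_Z$ of complexes of $\cO_{\hZ}$-modules.

\begin{lemma}\label{generic}
For every ring $A$ there is a natural fiber sequence
\[
I(A)\to A_\perfd\to(A/pA)_\perf .
\]
If $A$ is semiperfectoid, then $I(A)$ is the ideal $\sqrt{pA_\perfd}$, in cohomological degree $0$.
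\end{lemma}

\begin{proof}
Let $A$ be semiperfectoid and $P=A_\perfd$. Then $A_\eta$ is affinoid perfectoid with ring of functions $P[1/p]$. The higher v-cohomology of $\cO^+$ on it is almost zero \cite[Proposition 8.8]{Sch17}. We have $\cO^{\circ\circ}=\colim_e\varpi^{1/p^e}\cO^+$ for a suitable pseudo-uniformizer $\varpi$. Hence $I(A)=P[1/p]^{\circ\circ}=\sqrt{pP}$, which is the kernel of the surjection $P\to(A/pA)_\perf$. The general case follows, because all three terms satisfy descent along $A\to A'$.
\end{proof}

If $A$ is graded, then $I(A)$ is the completion of the graded fiber of $A^\natural\to(A/pA)_\perf$, so we may speak of its degree zero part.

\begin{lemma}[{cf.\ \cite[Lemma 5.10]{IYb}}]\label{Vperfd}
The complex $V_\perfd$ lies in $\cD^{\le1}(V)$.
\end{lemma}

\begin{proof}
The map $(V_\infty)_\eta\to V_\eta$ is a $\Z_p$-torsor, so $I(V)=R\Gamma_\cts(\Z_p,I(V_\infty))$ lies in $\cD^{\le1}$. Now apply Lemma \ref{generic}.
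\end{proof}

\section{Perfectoidization of the punctured cone}\label{secCone}

\subsection{The Gysin sequence}

\begin{definition}\label{defchern}
Let $Z$ be a Noetherian separated scheme with a line bundle $L$, and put $U=\Spec_Z\bigoplus_{n\in\Z}L^n$.
\begin{enumerate}
\item Let $\cC_L$ be the sheaf whose value on an affine open $W\subset Z$ is $\cO(U_W)^\natural_0$. It lies in $\cD_\qcoh(\hZ)$ by Lemma \ref{graded}(2), and it receives a natural map from $\cO_{\hZ,\perfd}$.
\item The Kummer sequence gives a Chern class of $L$ in $H^2_v(Z_\eta,\Z_p(1))$. Cup product with this class, followed by the map of Lemma \ref{generic}, defines
\[
c_1(L)\colon\cI_Z(-1)[-2]\to\cI_Z\to\cO_{\hZ,\perfd}.
\]
\end{enumerate}
\end{definition}

Note that $c_1(L^m)=m\,c_1(L)$. In Notation \ref{setting}, we have $\cO(U_W)=R[1/f]$ for $W=D_+(f)$, and hence $\cC_L=\widetilde{R^\natural}$.

\begin{theorem}\label{gysin}
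There is a fiber sequence
\[
\cI_Z(-1)[-2]\xrightarrow{\ c_1(L)\ }\cO_{\hZ,\perfd}\longrightarrow\cC_L .
\]
In particular, $\cI_Z(-1)\in\cD_\qcoh(\hZ)$. For $L=\cO_Z$, we have $\cC_L=\cO_{\hZ,\perfd}\oplus\cI_Z(-1)[-1]$ functorially in $Z$.
\end{theorem}

\begin{proof}
The tautological trivialization of $L$ on $U$ gives a nullhomotopy of the composite of $c_1(L)$ with pullback to $U$. Projecting to degree zero, we obtain a morphism from the cofiber of $c_1(L)$ to $\cC_L$. We check that it is an isomorphism on each affine open $\Spec A$ on which $L$ has a generator $t$.

The generator gives a nullhomotopy of $c_1(L)$, which splits the cofiber. Over $U$, the two nullhomotopies differ by the Kummer class of the unit $t$. So, up to sign, our morphism is
\[
(1,\kappa)\colon A_\perfd\oplus I(A,-1)[-1]\longrightarrow A[t^{\pm1}]^\natural_0,
\]
where $\kappa$ is induced by cup product with that Kummer class. This map is defined for every ring $A$, and both sides satisfy descent along integral faithfully flat maps. We may thus assume that $A$ is a semiperfectoid algebra over the cyclotomic ring $\Z[\zeta_{p^\infty}]$. Then $J:=I(A)$ is a module, and $I(A,-1)=J(-1)$.

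Put $B=A[t^{\pm1/p^\infty}]$. The map $B_\eta\to A[t^{\pm1}]_\eta$ is a torsor under $G=\Z_p(1)$, and its class is the Kummer class of $t$. We have $I(B)=(\bigoplus_qJt^q)^\wedge$. The value of $I$ on the $(r+1)$-st tensor power of $B$ over $A[t^{\pm1}]$ is the module of continuous maps $G^r\to I(B)$. This identification respects degrees, since $G$ acts on $B$ by graded automorphisms. Moreover, $G$ acts trivially in degree zero. So the degree zero part of $I(A[t^{\pm1}])$ is
\[
R\Gamma_\cts(G,J)=J\oplus J(-1)[-1],
\]
and the second summand is embedded by cup product with the class of the torsor. The degree zero part of the perfection of $(A/pA)[t^{\pm1}]$ is $(A/pA)_\perf$. By Lemma \ref{generic}, the map $(1,\kappa)$ is an isomorphism.
\end{proof}

\subsection{A torsion bound}
The next result rests on Tate's vanishing theorem for nonzero twists \cite{Tat67}, in the relative form proved by Scholze. We reduce to the smooth case by resolution of singularities, as in \cite{Guo23}.

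\begin{proposition}\label{torsion}
Let $Z$ be separated and of finite type over $V$. Then the identity of $\cI_Z(-1)$ is killed by a power of $p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the complex $F(Z):=I(Z,-1)[1/p]=R\Gamma_v(Z_\eta,\cO(-1))$ is zero.}

Suppose first that $Z_K$ is smooth. Then $Z_\eta$ is a smooth rigid space over $K$, and $F(Z)$ is the pro-\'etale cohomology of $\widehat\cO(-1)$. By the Poincar\'e lemma \cite[Corollaries 6.4 and 6.13]{Sch13}, this sheaf has a finite resolution with terms $\gr^{-1-j}\cO\mathbb B_{\mathrm{dR}}\otimes\Omega^j$ for $j\ge0$. On affinoids with toric charts, $\gr^i\cO\mathbb B_{\mathrm{dR}}$ has no cohomology in any degree if $i\ne0$ \cite[Proposition 6.16(ii)]{Sch13}. Hence $F(Z)=0$.

In general, we use induction on $\dim Z_K$, starting with $Z_K=\emptyset$. By Theorem \ref{gysin}, $I(Z,-1)[-1]$ is functorially a direct summand of the perfectoidization of $Z\times\mathbb G_m$. So $F$ ignores nilpotents and sends abstract blow-up squares to pullback squares. Assume that $Z$ is reduced. Take a projective resolution of $Z_K$, and extend it to a proper morphism $Z'\to Z$. This is an isomorphism outside a closed subset $D\supset Z_k$ such that $D$ and its preimage $D'$ have generic fibers of smaller dimension. Then $F(Z)=F(Z')\times_{F(D')}F(D)=0$.

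\emph{Step 2: the affine case.} Let $A$ be generated over $V$ by units $t_1,\dots,t_r$. Let $\overline V$ be the ring of integers of $\Kbar$. The ring
\[
A_\infty=(A\otimes_V\overline V)[T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}]/(T_i-t_i)
\]
is semiperfectoid. Its generic fiber is a torsor over $A_\eta$ under $G=\Z_p(1)^r\rtimes\Gal(\Kbar/K)$. As $k$ is perfect, $G$ has $p$-cohomological dimension at most $r+2$. Hence
\[
I(A,-1)/p=R\Gamma_\cts\bigl(G,I(A_\infty)(-1)/p\bigr)
\]
is bounded, and so is $I(A,-1)$. Its cohomology modules are derived $p$-complete, and they are $p$-power torsion by Step 1. Such a module is killed by a single power of $p$ \cite{Bha19}. By boundedness, a power of $p$ kills the identity of $I(A,-1)$ in $\cD(A)$.

\emph{Step 3: gluing.} Affine opens as in Step 2 cover $Z$, since a generator $a$ may be replaced by $1-a$. They are stable under intersection. So $R\Hom(\cI_Z(-1),\cI_Z(-1))$ is a finite limit of complexes $R\Hom_A(I(A,-1),I(A,-1))$, each of which is killed by a power of $p$.
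\end{proof}

\section{Local-global correspondence}\label{secLG}

We work in Notation \ref{setting}. By the theorem on formal functions, $R\Gamma(\hX,L^n)=R\Gamma(X,L^n)$.

\subsection{Local-to-global correspondence}

\begin{proposition}\label{LtoG}
If $R^\wedge$ is lim-perfectoid pure, then conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thmB} hold.
\end{proposition}

\begin{proof}
Choose a retraction $\rho\colon R^\natural\to R$ by Lemma \ref{gradedpure}. Put $\psi=\widetilde\rho\colon\cC_L\to\cO_{\hX}$, and let $\phi$ be its restriction to $\cO_{\hX,\perfd}$. Then $\phi$ is a splitting, and $\phi\circ c_1(L)=0$ by Theorem \ref{gysin}. The adjunction unit gives a commutative square
\begin{equation}\label{square}
\begin{tikzcd}
R^\natural\arrow[r]\arrow[d,"\rho"']&\Gamma_*(\cC_L)\arrow[d,"\psi"]\\
R\arrow[r]&\Gamma_*(\cO_{\hX}).
\end{tikzcd}
\end{equation}
By Lemma \ref{graded}(3), its degree zero part shows that $(R_0)_\perfd\to R\Gamma(X,\cO_X)$ factors through $R_0$. So $\phi$ is a splitting over $R_0$, which proves (b).

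For (a), let $T=\Spec_X\bigoplus_{n\ge0}L^n$, which contains $U$ as an open subset. Define graded complexes $T^\natural$ and $U^\natural$ as the \v Cech limits of $\cO(T_W)^\natural$ and $\cO(U_W)^\natural$ over a finite affine cover of $X$. Thus $U^\natural_n=\Gamma_*(\cC_L)_n$ for $n\in\Z$. The morphism $T\to\Spec R$ is proper and is an isomorphism outside $V(R_+)$. The preimage of $V(R_+)$ is the zero section $X$, up to nilpotents. Lemma \ref{graded}(2) gives
\[
R^\natural=T^\natural\times_{R\Gamma(\hX,\cO_{\hX,\perfd})}(R_0)_\perfd .
\]
The last two complexes are concentrated in graded degree zero, so $R^\natural_n=T^\natural_n$ for $n>0$.

Fix $n>0$. The natural map $R\Gamma(X,L^n)\to U_n^\natural$ factors through $T^\natural_n=R^\natural_n$, and its composite with $\psi$ is the identity. By \eqref{square}, the identity of $R\Gamma(X,L^n)$ then factors through the module $R_n$. This proves (a).
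\end{proof}

\subsection{Global-to-local correspondence}\label{secGL}

\begin{proposition}\label{GtoL}
If conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thmB} hold, then $R^\wedge$ is lim-perfectoid pure.
\end{proposition}

\begin{proof}
Let $\phi$ be as in (b). By Theorem \ref{gysin}, it extends to $\psi\colon\widetilde{R^\natural}=\cC_L\to\cO_{\hX}$. Since $R^\natural$ vanishes in negative degrees, the adjoint of $\psi$ gives a morphism
\[
\theta\colon R^\natural\longrightarrow S:=\bigoplus_{n\ge0}R\Gamma(X,L^n)
\]
in $\cD_\gr(R)$ that sends $1$ to $1$. By (a), the cofiber of $R\to S$ is $Q:=\tau^{\ge1}R\Gamma(X,\cO_X)$, placed in graded degree zero.

If $M\in\cD_\gr(R)$ vanishes in negative degrees, then the natural map
\[
R\Hom_{\cD_\gr(R)}(M,Q)\to R\Hom_{R_0}(M_0,Q)
\]
is an isomorphism. Indeed, this is clear for $M=R(-q)$ with $q\ge0$, and these objects generate all such $M$ under shifts and colimits. For $M=R^\natural$, the degree zero part of $R^\natural\to S\to Q$ is the composite in Definition \ref{defover}, which is zero. Hence $\theta$ lifts to a morphism $R^\natural\to R$. It sends $1$ to $1$, so it is a retraction. Now apply Lemma \ref{gradedpure}.
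\end{proof}

This completes the proof of Theorem \ref{thmB}.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{torsion}, choose $N$ such that $p^N$ kills $\cI_X(-1)$. Then $c_1(L^m)=m\,c_1(L)=0$ for every line bundle $L$ and every multiple $m$ of $p^N$. So Theorem \ref{thmB} gives both (1)$\Rightarrow$(3) and (2)$\Rightarrow$(1). Serre vanishing gives (3)$\Rightarrow$(2).

Suppose that $H^1(X,\cO_X)=0$. Then $\tau^{\ge1}R\Gamma(X,\cO_X)$ lies in $\cD^{\ge2}$, and it receives no nonzero map from $V_\perfd$ by Lemma \ref{Vperfd}. So every splitting is a splitting over $V$, and the last assertion follows from Proposition \ref{duality}.
\end{proof}

For the local cohomology condition of \cite{IYb}, no hypothesis on $H^1$ is needed when $d\ge3$.

\begin{corollary}\label{topcoh}
Let $R_0=V$, and assume that $X$ is lim-perfectoid split. Let $R=R(X,L^m)$ with $m$ as in Theorem \ref{thmA}(3). Then $H^i_\m(R)\to H^i_\m(R_\perfd)$ is injective for all $i\ge4$.
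\end{corollary}

\begin{proof}
We use \eqref{eqloc} and the equality $H^i_\m(R_\perfd)=H^i_\m(R^\natural)$. We have $H^i_\m(R)_n=H^{i-1}_{(p)}(\hX,L^{mn})$, which vanishes for $n>0$ by the choice of $m$. As $c_1(L^m)=0$, the map $\cO_{\hX}\to\cC_{L^m}$ splits. So $H^i_\m(R)_n$ injects into $H^{i-1}_{(p)}(\hX,\cC_{L^m}\otimes L^{mn})$. For $n\le0$, this group injects into $H^i_\m(R^\natural)_n$, because $H^{i-1}_{(p)}(R^\natural_n)=0$ by Lemmas \ref{graded}(3) and \ref{Vperfd}.
\end{proof}

\subsection{Fano schemes}\label{secFano}
Step 1 below is a Kodaira-type vanishing in the spirit of \cite[Proposition 11.2.16]{Bha25}. Step 2 is a global form of the argument used for complete intersections in \cite{BMP}.

\begin{proof}[Proof of Theorem \ref{thmC}]
A map to a perfectoid ring or formal scheme factors through the perfectoidization. This gives (4)$\Rightarrow$(3) and (2)$\Rightarrow$(1); see \cite[Proposition 3.4]{IYb} for the latter. Proposition \ref{LtoG} gives (3)$\Rightarrow$(1). It remains to deduce (2) and (4) from (1).

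Choose $b$ prime to $p$ and sections $s_0,\dots,s_r$ of $L^b$ that embed $X$ in $\PP=\PP^r_V$. Put $\PP_\infty=\Proj V[x_0^{1/p^\infty},\dots,x_r^{1/p^\infty}]$. For $c\ge1$, embed $X$ diagonally in the $c$-fold product $\PP^{\times c}$, and put
\[
Z_c=X\times_{\PP^{\times c}}\PP_\infty^{\times c},\qquad S_c=(V_\infty^{\otimes c})_\perfd,
\]
with tensor products taken over $V$. Let $\cA_c\in\cD_\qcoh(\hX)$ be the pushforward of the perfectoidization of the structure sheaf of $Z_c\otimes_VS_c$. By descent along $Z_1\otimes_VV_\infty\to X$, the complex $\cO_{\hX,\perfd}$ is the totalization of $\cA_{\bullet+1}$.

The perfectoid ring $S_c$ is flat over $V$. To see this, map $V_\infty^{\otimes c}$ to the ring of locally constant functions $\Gal(K_\infty/K)^{c-1}\to V_\infty$. This map is injective and integral, and it is an isomorphism after inverting $p$. So it is an isomorphism on $I(-)$ and is injective on perfections modulo $p$. By Lemma \ref{generic}, $S_c$ embeds in a ring of functions with values in $V_\infty^\wedge$.

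\emph{Step 1: $R\Gamma(\hX,\omega_X\otimes\cA_c)/p$ lies in $\cD^{\ge d-1}$.}

Let $\cN$ be the normal bundle of the regular immersion $X\subset\PP^{\times c}$. The scheme $\PP_\infty^{\times c}$ is flat over $\PP^{\times c}$, and its cotangent complex over $V$ vanishes modulo $p$. Hence the cotangent complex of $Z_c/V$ is $\cN^\vee\otimes\cO_{Z_c}[1]$ modulo $p$.

Let $(A_{\inf}(S_c),(\xi))$ be the perfect prism of $S_c$. Let $\Delta$ be the derived prismatic cohomology of $Z_c\otimes S_c$ over this prism, viewed as a sheaf on $\hX$. By the Hodge--Tate comparison \cite[\S7]{BS22}, the $\cO_X$-algebra $\cB=\Delta/(p,\xi)$ has an exhaustive increasing filtration with graded pieces
\[
\Gamma^j(\cN^\vee)\otimes_{\cO_X}\cO_{Z_c}\otimes_VS_c/p\qquad(j\ge0),
\]
where $\Gamma^j$ is the divided power. In particular $\cB$ is discrete. So on affine opens $\Delta/p$ is a $\xi$-torsion-free ring, on which the prismatic Frobenius is the $p$-th power map.

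By \cite[Definition 8.2]{BS22}, we have $\cA_c/p=\colim_e\Delta/(p,\xi^{p^e})$, with Frobenius as transition map. The sheaf $\cO_X$ acts on the $e$-th term through the $e$-th iterate of Frobenius. So the $\xi$-adic filtration of that term has $p^e$ graded pieces, each isomorphic to $F^e_*\cB$. By the projection formula, it suffices to show that $R\Gamma(X,\omega_X^{p^e}\otimes\cB)\in\cD^{\ge d-1}$ for $e\gg0$.

The $\cO_X$-module $\cO_{Z_c}$ is a direct sum of copies of $L^{-ab}$ with $0\le a\le cr$, and $S_c$ is flat over $V$. By Serre duality on $X_k$, it is therefore enough to show that, for $e\gg0$,
\begin{equation}\label{fujita}
H^i\bigl(X_k,\omega_X^{1-p^e}\otimes L^{ab}\otimes\Sym^j\cN\bigr)=0\qquad\text{for all }i>0,\ j\ge0,\ 0\le a\le cr .
\end{equation}
At the smooth points of $X_k$, the bundle $\cN$ is a quotient of the tangent bundle of $\PP^{\times c}$, so it is generated by global sections there. Thus the base locus of $\cO(1)$ on $\PP(\cN|_{X_k})$ lies in finitely many fibers. It follows that $\cO(1)$ is nef and $\cO(1)\otimes\omega_X^{-1}$ is ample. Fujita's vanishing theorem \cite{Fuj83} gives $j_0$ such that the $j_0$-th power of this ample bundle, tensored with any nef line bundle, has no higher cohomology. This proves \eqref{fujita} when $j\ge j_0$ and $p^e-1\ge j_0$. Serre vanishing handles the finitely many $j<j_0$.

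\emph{Step 2: the map $\cO_{\hX}\to\cA_1$ has a retraction $\psi$.}

By Step 1, $R\Gamma_{(p)}(\hX,\omega_X\otimes\cA_c)$ lies in $\cD^{\ge d}$ for all $c$. Totalizing, we see that
\[
H^d_{(p)}(\hX,\omega_X\otimes\cO_{\hX,\perfd})\to H^d_{(p)}(\hX,\omega_X\otimes\cA_1)
\]
is injective. Since $\omega_X^\bullet=\omega_X[d]$, the claim follows from (1) and Proposition \ref{duality}.

\emph{Step 3: passage to the cone.} Consider the graded ring
\[
B=(R\otimes_VV_\infty)[x_0^{1/p^\infty},\dots,x_r^{1/p^\infty}]/(x_i-s_i).
\]
It is finite over $V_\infty[x_0^{1/p^\infty},\dots,x_r^{1/p^\infty}]$, so $B_\perfd$ is a perfectoid ring. Each $B^\natural_q$ is a direct summand of $B_\perfd$. Hence $B^\natural$ is an ordinary graded ring with bounded $p$-power torsion.

The ring $B$ is free over $R\otimes V_\infty$ on the monomials $\prod x_i^{a_i}$ with $a_i\in[0,1)\cap\Z[1/p]$. As $p\nmid b$, such a monomial has integral degree exactly when $\sum a_i\in\Z$. So $B[1/f]_0$ is the coordinate ring of $Z_1\otimes V_\infty$ over $D_+(f)$. If $D_+(f)\subset D_+(s_i)$ and $L$ is trivial on $D_+(f)$, then $B[1/f]$ has units in all degrees of $\Z+b\Z[1/p]=\Z[1/p]$. Lemma \ref{graded}(4) now gives $\widetilde{B^\natural}=\cA_1$.

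The adjoint of $\psi$ is a morphism $B^\natural\to\Gamma_*(\cO_{\hX})$. Since $B^\natural$ vanishes in negative degrees, taking $H^0$ gives an $R$-linear retraction $B^\natural\to R$. After completion, $R^\wedge$ is a direct summand of the perfectoid ring $B_\perfd$, which proves (4). The spectra of the rings $B^\natural[1/s_i]_0$ glue to a scheme $Y$, affine over $X$, for which $\cO_X\to\cO_Y$ splits. Their completions are the perfectoidizations of the semiperfectoid rings $B[1/s_i]_0$. This proves (2).
\end{proof}

\subsection{Examples}
From now on $k=\overline{\F}_p$, and cohomology of schemes with coefficients in $\Z/p^e$ or $\Z_p$ is \'etale cohomology.

Let $Z$ be separated, flat and of finite type over $V$. A class $\alpha\in H^i(Z,\Z/p^e)$ has an image in $H^i(Z,\cO_Z/p^e)$, again denoted by $\alpha$. It also has an image $\alpha_\eta\in H^i_v(Z_\eta,\Z/p^e)$, which depends only on its restriction to $Z_K$. For $a\in\pi V$, multiplication by $a$ maps $\Z/p^e$ to $\cO^{\circ\circ}/p^e$. Together with Lemma \ref{generic}, this gives maps, functorial in $Z$,
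\[
\mu_a\colon H^i_v(Z_\eta,\Z/p^e)\to H^i(I(Z)/p^e)\to H^i(\hZ,\cO_{\hZ,\perfd}/p^e).
\]

\begin{lemma}\label{etale}
The image of $a\alpha$ in $H^i(\hZ,\cO_{\hZ,\perfd}/p^e)$ is $\mu_a(\alpha_\eta)$.
\end{lemma}

\begin{proof}
On the \'etale site of $Z$, the functor $W\mapsto R\Gamma(\widehat W,\cO_{\widehat W,\perfd})/p^e$ is a sheaf of complexes of $\Z/p^e$-modules. Both classes are induced by morphisms from the constant sheaf $\Z/p^e$ to this sheaf. Such a morphism is determined by the image of $1$, which is $a$ in both cases.
\end{proof}

\begin{proposition}\label{congruence}
Assume that $R_0=V$ and $p\in\pi^2V$. Let $X$ be an abelian surface or a K3 surface, smooth over $V$. Suppose that $\alpha\in H^2(X,\Z_p)$ maps to a generator of $H^2(X,\cO_X)\cong V$, and that
\begin{equation}\label{cong}
\alpha\equiv c_1(L)\not\equiv0\pmod p\qquad\text{in }H^2(X_{\Kbar},\Z_p)
\end{equation}
for some trivialization of $\Z_p(1)$ over $\Kbar$. Let $m\ge1$ and $R=R(X,L^m)$.
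\begin{enumerate}
\item For every finite extension $V'$ of $V$, the scheme $X_{V'}$ is lim-perfectoid split over $V'$.
\item For some finite extension $V'$ of $V$, the map $H^4_\m(R')\to H^4_\m(R'_\perfd)$ is not injective, where $R'=R\otimes_VV'=R(X_{V'},L^m)$.
\item For every perfectoid $R$-algebra $P$, the map $H^4_\m(R)\to H^4_\m(P)$ is not injective.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eqloc}, we have $H^4_\m(R)_0=H^3_{(p)}(\hX,\cO_{\hX})=H^2(X,\cO_X)\otimes_VK/V$. The socle of this module is generated by $\alpha/\pi$. This class remains nonzero after any finite extension of $V$.

(1): The hypotheses are stable under finite extension, so we may take $V'=V$. Let $C$ be the completion of $\Kbar$. Let $\cF$ be the pushforward to $\hX$ of the perfectoidization of the structure sheaf of $X\otimes_V\cO_C$. There is a natural map $R\Gamma(\hX,\cF)\to R\Gamma_v(X_C,\cO^+)$. By the primitive comparison theorem \cite[Theorem 5.1]{Sch13}, the map $R\Gamma(X_{\Kbar},\Z_p)\otimes\cO_C\to R\Gamma_v(X_C,\cO^+)$ is an almost isomorphism modulo $p$, and hence after applying $R\Gamma_{(p)}$. As $H^*(X_{\Kbar},\Z_p)$ is torsion-free, $H^3_{(p)}$ of the target is almost isomorphic to $H^2(X_{\Kbar},\Z_p)\otimes C/\cO_C$.

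The class $\alpha/\pi$ corresponds to $\alpha\otimes\pi^{-1}$, which is not almost zero by \eqref{cong}. So $H^3_{(p)}(\hX,\cO_{\hX})\to H^3_{(p)}(\hX,\cF)$ is injective. Since $\omega_X\cong\cO_X$, Proposition \ref{duality} gives a retraction $\cF\to\cO_{\hX}$, and hence a splitting of $X$. For this splitting, $V_\perfd\to R\Gamma(X,\cO_X)$ factors through the module $\cO_C$, which has no nonzero map to an object of $\cD^{\ge1}$. So it is a splitting over $V$.

(2): Write $m=p^{e-1}m'$ with $p\nmid m'$. By \eqref{cong}, we have $m\alpha=c_1(L^m)$ in $H^2(X_{\Kbar},\Z/p^e)$. This equality already holds on $X_{K'}$ for some finite extension $K'$ of $K(\mu_{p^e})$. Let $V'$ be its ring of integers, and put $U'=\Spec R'\setminus V(R'_+)$. The bundle $L^m$ is trivial on $U'$, so $m\alpha$ vanishes in $H^2(U'_{K'},\Z/p^e)$.

Apply Lemma \ref{etale} with $a=p/\pi$. It shows that $am\alpha$ dies in $H^2(\widehat{U'},\cO_{\widehat{U'},\perfd}/p^e)$. Hence $am\alpha/p^e=m'\alpha/\pi$ dies in $H^3_{(p)}(\widehat{U'},\cO_{\widehat{U'},\perfd})$. So $\alpha/\pi$ dies in $H^4_\m(R'_\perfd)$.

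(3): Take $P\to P'$ as in Andr\'e's lemma. Then $H^4_\m(P)\to H^4_\m(P')$ is injective, because $p\in\m$. The ring $V'$ of (2) is obtained from $V$ by adjoining a root of a monic polynomial, so it maps to $P'$ over $V$. Thus $R\to P'$ factors through $R'_\perfd$. So $\alpha/\pi$ dies in $H^4_\m(P')$, and hence in $H^4_\m(P)$.
\end{proof}

\begin{example}\label{exsurfaces}
We construct data as in Proposition \ref{congruence}, enlarging $V$ whenever needed.

Let $A_0$ be an abelian surface over $V$ with ordinary reduction, and let $L_0$ be an ample line bundle defining a principal polarization. The connected part $A_0[p]^0(\Kbar)$ is a Lagrangian plane in the symplectic space $A_0[p](\Kbar)\cong\F_p^4$. Its complements are parametrized by $2\times2$ matrices, and the isotropic ones correspond to the symmetric matrices. Choose a complement $H$ that is not isotropic. Let $A$ be the quotient of $A_0$ by the closure of $H$. Let $g\colon A\to A_0$ be induced by multiplication by $p$, and put $L=g^*L_0$.

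On $\Kbar$-points, $g$ maps $A[p]$ onto $H$. Its kernel is the image of $A_0[p]^0$. This image lies in $A[p]^0$ and has the same order $p^2$, so the two are equal. Now view $c_1(L)\bmod p$ as an alternating form on $A[p](\Kbar)$. Up to sign, it is the pullback of the Weil pairing along $g$. So it is nonzero, with radical $A[p]^0(\Kbar)$.

Let $\alpha=\chi_1\cup\chi_2$ for a basis $\chi_1,\chi_2$ of $H^1(A,\Z_p)=H^1(A_k,\Z_p)$. Since $A_k$ is ordinary, the $\chi_i$ give a basis of $H^1(A,\cO_A)$, and $\alpha$ generates $H^2(A,\cO_A)$. The form $\alpha\bmod p$ on $A[p](\Kbar)$ is also nonzero with radical $A[p]^0(\Kbar)$. The two forms are therefore proportional, which gives \eqref{cong} for $X=A$.

For odd $p$, let $\sigma\colon\widetilde A\to A$ be the blow-up of $A[2]$, and let $\tau\colon\widetilde A\to X=\widetilde A/\{\pm1\}$ be the map to the Kummer K3 surface. The groups $H^2(X,\Z_p)$, $H^2(X_{\Kbar},\Z_p)$ and $H^2(X,\cO_X)$ are the invariants in the corresponding groups of $\widetilde A$. So $\sigma^*\alpha$ descends to a class $\alpha_X$ that generates $H^2(X,\cO_X)$. The norm $M$ of $\sigma^*L$ satisfies $\tau^*c_1(M)=2\sigma^*c_1(L)$ over $\Kbar$. Tensoring $M$ with the $p$-th power of a sufficiently ample bundle, we get an ample $L_X$ with $c_1(L_X)\equiv2\alpha_X\not\equiv0\pmod p$. After rescaling the trivialization of $\Z_p(1)$, this is \eqref{cong}.

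Parts (1) and (2) of Proposition \ref{congruence}, with base $V'$, now give Example \ref{introex}(1).
\end{example}

\begin{example}\label{exGor}
Let $(X,L)$ be one of the surfaces of Example \ref{exsurfaces}. Let $R=R(X,L^m)$ for a large multiple $m$ of $p^N$. This is a normal ring of dimension four, generated in degree one. Its completion is lim-perfectoid pure by Theorem \ref{thmA} and Proposition \ref{congruence}(1). It is not perfectoid pure by Proposition \ref{congruence}(3).

Suppose that $X$ is a K3 surface. Then $H^1(X_k,L^{mn})=0$ for all $n\in\Z$, and $\omega_X$ is trivial. So $R/\pi R=R(X_k,L^m)$ is Gorenstein with $a$-invariant zero, and $R$ is Gorenstein. Hence the projective cone $\overline X=\Proj R[z]$ is Gorenstein with $\omega_{\overline X}=\cO(-1)$, and its section ring is $R[z]$.

The inclusion $R[z]\subset R[z^{1/p^\infty}]$ splits, and descent along $R\to R'$ as in Construction \ref{constr} gives $R[z^{1/p^\infty}]_\perfd=R_\perfd[z^{1/p^\infty}]^\wedge$. So $R[z]^\wedge$ is lim-perfectoid pure, and $\overline X$ is lim-perfectoid split.

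If $\overline X$ were perfectoid split, then restriction to $D_+(z)=\Spec R$ would give a pure map $R\to S$ such that the $p$-adic completion $P$ of $S$ is perfectoid. Then $H^4_\m(R)$ would inject into $H^4_\m(R)\otimes_RS=H^4_\m(P)$, contrary to Proposition \ref{congruence}(3). Since $\overline X_k$ has only one singular point, the local complete intersection hypothesis in Theorem \ref{thmC} cannot be weakened to Gorenstein.
\end{example}

\begin{example}\label{exgenusone}
We adapt the classical quotient construction of wild fibers of elliptic fibrations (cf.\ \cite{KU85}). Put $V_r=W(k)[\zeta_{p^{r+2}}]$ and $V=V_0$. Then $V_\infty=\bigcup V_r$, and $G=\Gal(K_\infty/K)$ is isomorphic to $\Z_p$. The maps $p^{-1}\Tr\colon V_{r+1}\to V_r$ are $G$-equivariant retractions, and $p^{-1}\Tr$ generates the $V_1$-module $\Hom_V(V_1,V)$.

Let $E$ be the canonical lift to $W(k)$ of an ordinary elliptic curve defined over $\F_p$. The lift $F\colon E\to E$ of the Frobenius endomorphism is a $\mu_p$-torsor. Let $\alpha$ be a generator of $H^1(E,\Z_p)$; it also generates $H^1(E,\cO_E)$. It defines a tower of connected \'etale covers $E_r\to E$ with groups $\Z/p^r$. Identify $G$ with $\Z_p$, and put
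\[
X_r=(E_r\otimes_{W(k)}V_r)/(\Z/p^r),\qquad X=X_1,
\]
where the action is diagonal, and hence free. The scheme $X_r$ is finite over $E$, and it is isomorphic to $E\otimes V_r$ \'etale locally on $E$. So $X$ is regular and projective of dimension two, with $H^0(X,\cO_X)=V_1^G=V$. The normalized traces descend. They give retractions $\cO_{X_{r+1}}\to\cO_{X_r}$ and trivialize the dualizing sheaf of $X$ over $X_0=E_V$. Thus $\omega_X\cong\cO_X$.

\emph{The scheme $X$ is perfectoid split.} Put $Y=(\lim_rX_r)\times_E(\lim_FE)$. The map $\cO_X\to\cO_Y$ splits, by the normalized traces and the linear reductivity of $\mu_p$. Let $\varpi=\zeta_{p^2}-1$, so that $\varpi^p$ divides $p$. As $Y$ is $p$-torsion-free, $\widehat Y$ is perfectoid provided that Frobenius $\cO_Y/\varpi\to\cO_Y/\varpi^p$ is an isomorphism \cite[Lemma 3.10]{BMS18}. This may be checked after the pro-\'etale cover $\lim_rE_r\to E$. There $\cO_Y$ is locally $S\otimes_{W(k)}V_\infty$ with $S/pS$ perfect, so the claim follows from the same property of $V_\infty$.

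\emph{No section ring $R$ of $X$ is lim-perfectoid pure.} The class $\alpha/\pi$ is nonzero in $H^2_{(p)}(\hX,\cO_{\hX})=H^3_\m(R)_0$, because $\cO_{X_0}\to\cO_X$ splits. Let $\chi\in H^1_v(V_\eta,\Z/p)$ be the class of $V_1/V$. The covers of $X_K$ defined by $\alpha\bmod p$ and by $\chi$ are both $E_1\otimes V_1[1/p]$. So $\alpha_\eta$ is a multiple of $\chi$ in $H^1_v(X_\eta,\Z/p)$.

Apply Lemma \ref{etale} with $a=p/\pi\in\pi V$. It shows that the image of $\alpha/\pi$ in $H^2_{(p)}(\hX,\cO_{\hX,\perfd})$ comes from $H^2_{(p)}(V_\perfd)=H^2_{(p)}(R^\natural_0)$. By \eqref{eqloc} for $M=R^\natural$, the class $\alpha/\pi$ dies in $H^3_\m(R_\perfd)$. This proves Example \ref{introex}(3). It also shows that Corollary \ref{topcoh} fails for $i=3$.
\end{example}

\begin{thebibliography}{BMP+24}

\bibitem[Bha19]{Bha19}
B. Bhatt, \emph{Torsion completions are bounded}, J. Pure Appl. Algebra \textbf{223} (2019).

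\bibitem[Bha25]{Bha25}
B. Bhatt, \emph{Aspects of $p$-adic Hodge theory}, lecture notes, 2025.

\bibitem[BMP+24]{BMP}
B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, and J. Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.

\bibitem[BMS18]{BMS18}
B. Bhatt, M. Morrow, and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BS22]{BS22}
B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022).

\bibitem[Fuj83]{Fuj83}
T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[Guo23]{Guo23}
H. Guo, \emph{Hodge--Tate decomposition for non-smooth spaces}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[IWY26]{IWY}
R. Ishizuka, J. Waldron, and S. Yoshikawa, \emph{Birational descent of perfectoid purity}, arXiv:2612.10164.

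\bibitem[IY26a]{IYa}
R. Ishizuka and S. Yoshikawa, \emph{Algebraization of absolute perfectoidization via section rings}, arXiv:2604.02682.

\bibitem[IY26b]{IYb}
R. Ishizuka and S. Yoshikawa, \emph{A local-global correspondence for perfectoid purity}, arXiv:2604.25265.

\bibitem[KU85]{KU85}
T. Katsura and K. Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. \textbf{272} (1985).

\bibitem[Ma15]{Ma15}
L. Ma, \emph{$F$-injectivity and Buchsbaum singularities}, Math. Ann. \textbf{362} (2015).

\bibitem[Sch13]{Sch13}
P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1.

\bibitem[Sch17]{Sch17}
P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SS10]{SS10}
K. Schwede and K. E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Smi00]{Smi00}
K. E. Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000).

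\bibitem[Tat67]{Tat67}
J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\end{thebibliography}

\end{document}
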